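\documentclass[10pt]{article}
\usepackage[margin=1.5in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\S{\mathbb{S}}
\def\K{\mathcal{K}}
\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\def\id{\mathrm{id}}
\def\Tr{\mathrm{Tr}}
\def\join{\circledast}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{ques}[equation]{Question}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{exam}[equation]{Example}

\title{Borsuk-Ulam Theorems for Quantum Groups\\ Without Classical Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The iterated equivariant joins $E_n$ of a compact quantum group are $C^*$-algebras which reduce to $C(\S^n)$ when the group is $\Z_2$. We prove that there is no equivariant homomorphism $E_n \to E_m$ with $n < m$ for three classes: all nontrivial finite quantum groups, the reduced free quantum groups, and the $C^*$-algebras of many discrete groups, including every hyperbolic group whose reduced $C^*$-algebra does not have the $K$-theory of a point. For these quantum groups, the Borsuk-Ulam conjecture of Baum, D\k{a}browski, and Hajac therefore holds for every strongly locally trivial action. In the finite case we also define a degree and prove that it satisfies a congruence, which generalizes the theorem that odd maps have odd degree.
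\end{abstract}

\section{Introduction}\label{sec:intro}

The sphere $\S^n$ is the join of $n+1$ copies of $\Z_2$, and in this picture the antipodal map is translation. The Borsuk-Ulam theorem is thus a statement about Milnor's spaces $E_nG = G * \cdots * G$ ($n+1$ factors). In this form it holds for all compact groups, by work of M. Bestvina and R. Edwards completed by A. Chirvasitu, L. D\k{a}browski, and M. Tobolski in \cite{ch16}.

\begin{thm}\label{thm:classical}
Let $G$ be a nontrivial compact Hausdorff group.
\begin{enumerate}
\item There is no equivariant map $E_{n+1}G \to E_nG$.
\item If $X$ is a nonempty, compact, locally trivial principal $G$-bundle, then there is no equivariant map $X * G \to X$.
\end{enumerate}
\end{thm}

For finite $G$, both statements follow from a congruence (see \cite{do83}), which for $G = \Z_2$ says that odd maps have odd degree.
\begin{equation}\label{eq:dold}
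\textrm{Equivariant self-maps of } E_nG \textrm{ have Lefschetz number divisible by } |G|.
\end{equation}

Noncommutative Borsuk-Ulam theorems were proved for $q$-deformed spheres by M. Yamashita in \cite{ya13} and for $\theta$-deformed spheres by B. Passer in \cite{pa16}. The latter paper shows that homomorphisms between Natsume-Olsen spheres of equal dimension which commute with a free rotation of order $k$ have degree $1$ modulo $k$. P. Baum, L. D\k{a}browski, and P. Hajac proposed in \cite{ba15} to quantize the group as well. If a compact quantum group $H$ coacts on $A$, there is an equivariant join $A \join H$, and their type 1 conjecture asserts that no equivariant homomorphism $A \to A \join H$ exists when $H \neq \C$ and the coaction is free.

Freeness turns out to be too weak a hypothesis, as A. Chirvasitu and A. D\k{a}browski have recently found commutative counterexamples (\cite{ch26}). What survives classically is Theorem \ref{thm:classical}. Its quantum analogue concerns the algebras
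\begin{equation}\label{eq:En}
E_0 = H, \qquad E_{n+1} = E_n \join H,
\end{equation}
and the following question is raised by E. Gardella, P. Hajac, M. Tobolski, and J. Wu in section 6 of \cite{ga18}.

\begin{ques}\label{ques:main}
Given a nontrivial compact quantum group $H$, is it true that there is no equivariant unital $*$-homomorphism $E_n \to E_{n+1}$ for any $n$?
\end{ques}

If the answer is yes, we say that $H$ \textit{satisfies} (BU). This is equivalent to the type 1 conjecture for all coactions of $H$ which are strongly locally trivial in the sense of \cite{ga18}; see Proposition \ref{prop:forms}.

The known general results (\cite{pa18}, \cite{da16}, \cite{ga18}) proceed by restricting to a classical subgroup. They require the $C^*$-algebra $H$ to have a character other than the counit, and in that case (BU) follows from Theorem \ref{thm:classical} by passing to spaces of characters. Many finite quantum groups have no such character, and the reduced $C^*$-algebra of a nonamenable group has no characters at all. In this situation the only results we know concern $n = 0$, which L. D\k{a}browski, P. Hajac, and S. Neshveyev settle in \cite{da16} for finite quantum groups and for reduced free group $C^*$-algebras.

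We prove (BU), for all $n$, for three large classes. Section \ref{sec:finite} settles the finite case completely and extends (\ref{eq:dold}). The following combines Theorem \ref{thm:degree} and Corollary \ref{cor:finite}.

\begin{thm}
Every nontrivial finite quantum group $H$ satisfies (BU). More precisely, each equivariant endomorphism $\Phi$ of $E_n$ has an integer degree, and
\[
\deg \Phi \equiv (-1)^{n+1} \pmod{\dim H}.
\]
\end{thm}

The next result is Theorem \ref{thm:Kamenable}. It applies to the reduced $C^*$-algebras of the free orthogonal, free unitary, and quantum permutation groups.

\begin{thm}
Let $H$ be the reduced $C^*$-algebra of a second countable compact quantum group with $K$-amenable dual. If the dense Hopf $*$-algebra $\mathcal{O}(H)$ has a nontrivial character of finite order, then $H$ satisfies (BU).
\end{thm}

For a perfect group $\Gamma$, even the algebra $\C[\Gamma]$ has no nontrivial characters. Theorem \ref{thm:groups} makes no assumption about characters. Here $K_*^{\mathrm{top}}(\Gamma)$ is the left side of the Baum-Connes assembly map.

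\begin{thm}
Let $\Gamma$ be a countable group with a $\gamma$-element and a finite model for its classifying space for proper actions. If $K_*^{\mathrm{top}}(\Gamma) \not\cong K_*(\C)$, then $C^*_r(\Gamma)$ and $C^*(\Gamma)$ satisfy (BU).
\end{thm}

The last hypothesis holds whenever $\Gamma$ has torsion or has rational homology in positive degree. We make no claim about compact quantum groups outside these three classes, or about coactions which are merely free.

The proofs adapt several classical ideas. The use of Lefschetz numbers follows Dold \cite{do83}, and the homology theory in section \ref{sec:finite} is suggested by the Dold-Thom theorem \cite{dt58}. Section \ref{sec:Kamenable} uses powers of an augmentation ideal as in \cite{as69}, a method applied to Rokhlin dimension in \cite{hp15}. Section \ref{sec:groups} uses ghost towers (\cite{ch98}) and categorical traces in $KK$-theory (\cite{de14}).

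\section{Equivariant Joins}\label{sec:joins}

All tensor products of $C^*$-algebras are minimal. Let $(H, \Delta)$ be a compact quantum group with injective coproduct; see \cite{nt13} for background. An \textit{$H$-algebra} is a unital $C^*$-algebra $A$ with an injective unital $*$-homomorphism $\delta: A \to A \otimes H$ such that $(\delta \otimes \id)\delta = (\id \otimes \Delta)\delta$ and $\delta(A)(1 \otimes H)$ has dense span. Homomorphisms between unital $C^*$-algebras are understood to be unital $*$-homomorphisms.

\begin{defn}(\cite{ba15}, \cite{ba17})
The \textit{equivariant join} of $A$ and $H$ is the $H$-algebra
\[
A \join H = \{f \in C([0,1], A \otimes H): f(0) \in 1 \otimes H, \ f(1) \in \delta(A)\},
\]
with coaction given pointwise by $\id \otimes \Delta$.
\end{defn}

The equations $f(0) = 1 \otimes p_0(f)$ and $f(1) = \delta(p_1(f))$ define equivariant homomorphisms $p_0$ and $p_1$, which fit into an extension.
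\begin{equation}\label{eq:extension}
0 \to C_0((0,1), A) \otimes H \to A \join H \xrightarrow{(p_0, p_1)} H \oplus A \to 0
\end{equation}
Linear interpolation gives an equivariant, unital, completely positive section. Evaluation along the interval gives an equivariant homotopy of maps $A \join H \to A \otimes H$.
\begin{equation}\label{eq:homotopy}
1 \otimes p_0 \simeq \delta \circ p_1
\end{equation}

Define $E_n$ by (\ref{eq:En}). The \textit{strong local-triviality dimension} of $A$, from \cite{ga18}, is the least $n$ for which an equivariant homomorphism $E_n \to A$ exists. If it is finite, we call $A$ \textit{strongly locally trivial}. For a compact group acting on a compact space, this is ordinary local triviality. As in the classical case (\cite{ch16}), condition (BU) has several forms.

\begin{prop}\label{prop:forms}
The following are equivalent.
\begin{enumerate}
\item $H$ satisfies (BU).
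\item The strong local-triviality dimension of $E_n$ is $n$ for every $n$.
\item No strongly locally trivial $H$-algebra $A$ admits an equivariant homomorphism $A \to A \join H$.
\item There is no $n$ such that $E_n$ maps equivariantly to every $E_m$.
\end{enumerate}
\end{prop}
\begin{proof}
The maps $p_1: E_{m+1} \to E_m$ show that 1 and 2 are equivalent. It is clear that 3 implies 1 and that 1 implies 4. Suppose 3 fails for $A$. Composing $A \to A \join H$ with $p_0$ gives an equivariant map $A \to E_0$. Any equivariant $\psi: A \to E_m$ yields an equivariant map
\[
A \to A \join H \xrightarrow{\psi \otimes \id} E_m \join H = E_{m+1}.
\]
So $A$ maps to every $E_m$. Since some $E_n$ maps to $A$, condition 4 fails.
\end{proof}

\noindent \textit{Remark.} Condition (BU) also gives the homotopical form of the Borsuk-Ulam theorem: no equivariant endomorphism of a strongly locally trivial $A$ is homotopic to a character. Indeed, as observed in \cite{da16}, a homotopy $\Psi_s$ from a character to such an endomorphism defines an equivariant map $A \to A \join H$ by $a \mapsto (s \mapsto (\Psi_s \otimes \id)\delta(a))$.

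\section{Finite Quantum Groups}\label{sec:finite}

In this section $H$ has finite dimension $N$. Let $\chi_1, \ldots, \chi_l$ be the unnormalized traces of the irreducible representations of the $C^*$-algebra $H$, where $\chi_1 = \varepsilon$ is the counit. Under the convolution $xy = (x \otimes y)\Delta$, they span a ring
\[
R = \Z\chi_1 \oplus \cdots \oplus \Z\chi_l \subset H^*
\]
with unit $\varepsilon$, the fusion ring of the dual quantum group. When $H = C(G)$, this is $\Z[G]$. We regard $\Z$ as an $R$-module through $x \mapsto x(1)$.

We need two standard facts (\cite{nt13}, \cite{va97}). First, if $\tau(x)$ denotes the coefficient of $\varepsilon$ in $x$, then $\tau$ is a faithful positive trace on $R_\C = R \otimes \C$ for the involution given by dual representations. In particular, $R_\C$ is semisimple. Second, the Haar state of $H$ is $\omega = \frac{1}{N}\sum_i \chi_i(1)\chi_i$. Thus $\omega$ is an idempotent in $R_\C$ with the following properties.
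\begin{equation}\label{eq:haar}
\omega x = x(1)\omega, \qquad \tau(\omega) = 1/N
\end{equation}

Our plan is to attach to every $H$-algebra a chain complex of $R$-modules, using finite-dimensional representations in place of points. Let $\triangle^k$ be the standard $k$-simplex.

\begin{defn}
A \textit{$k$-family} for a unital $C^*$-algebra $A$ is a homomorphism $\pi: A \to C(\triangle^k, M_d(\C))$ for some $d$. Its \textit{trace} $[\pi]$ is the function $\triangle^k \to A^*$ given by $t \mapsto \Tr \circ \pi_t$. Let $C_k(A)$ be the additive group of functions generated by all such traces.
\end{defn}

Precomposition with an affine map $\triangle^j \to \triangle^k$ sends $C_k(A)$ to $C_j(A)$. The alternating sum of the faces therefore makes $C_*(A)$ a chain complex, contravariant in $A$. We write $h_*(A)$ for its homology. There is an augmentation $C_0(A) \to \Z$ given by $\mu \mapsto \mu(1)$, and $\widetilde{h}_*(A) \subset h_*(A)$ denotes its kernel on homology.

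If $\Psi_s: A \to B$ is a homotopy and $\mu \in C_k(B)$, then $(t,s) \mapsto \mu(t) \circ \Psi_s$ restricts to an element of $C_{k+1}(A)$ on each top simplex of the standard triangulation of $\triangle^k \times [0,1]$. The usual prism operator then shows that $h_*$ is homotopy invariant.

If $A$ is an $H$-algebra and $\sigma$ is a finite-dimensional representation of $H$, then $(\pi \otimes \sigma)\delta$ is a family whenever $\pi$ is. So $C_*(A)$ is an augmented complex of right $R$-modules under
\[
(\mu x)(t) = (\mu(t) \otimes x) \circ \delta,
\]
and equivariant homomorphisms induce $R$-linear chain maps.

\begin{lem}\label{lem:induced}
Give $A \otimes H$ the coaction $\id \otimes \Delta$. Then the map $C_*(A) \otimes_\Z R \to C_*(A \otimes H)$ which sends $\mu \otimes x$ to $t \mapsto \mu(t) \otimes x$ is an isomorphism of complexes of $R$-modules, where $R$ acts on the second factor. In particular, $h_*(H)$ is $R$, concentrated in degree $0$.
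\end{lem}
\begin{proof}
The map is $R$-linear, and it is injective because the $\chi_i$ are linearly independent. Let $\pi$ be a $k$-family for $A \otimes H$, and let $e_i$ be a minimal projection in the $i$th matrix block of $H$. The ranges of $\pi_t(1 \otimes e_i)$ form a vector bundle over $\triangle^k$. It is trivial, so the action of $A$ on it defines a $k$-family $\pi^i$, and $[\pi] = \sum_i [\pi^i] \otimes \chi_i$. For the last claim, note that $C_*(\C)$ is the singular complex of a point.
\end{proof}

The main step is a Mayer-Vietoris theorem. Let $D(R)$ be the derived category of right $R$-modules, and define $j: H \to A \otimes H$ by $j(h) = 1 \otimes h$.

\begin{prop}\label{prop:MV}
For every $H$-algebra $A$ there is an exact triangle in $D(R)$.
\[
C_*(A \otimes H) \xrightarrow{(j^*, -\delta^*)} C_*(H) \oplus C_*(A) \xrightarrow{p_0^* + p_1^*} C_*(A \join H)
\]
\end{prop}
\begin{proof}
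Put $J = A \join H$, and let $z \in J$ be the central element $z(s) = s1$. For a relatively open interval $W \subset [0,1]$, let $C_*^W \subset C_*(J)$ be generated by traces of families $\pi$ such that every $\pi_t(z)$ has spectrum in $W$. This is an $R$-submodule because $z$ is fixed by the coaction. Let $U = [0,1)$ and $V = (0,1]$. We claim that the following inclusions are quasi-isomorphisms.
\begin{equation}\label{eq:small}
C_*^U + C_*^V \subset C_*(J), \qquad C_*^{U \cap V} \subset C_*^U \cap C_*^V
\end{equation}

Barycentric subdivision, and the standard chain homotopy from it to the identity, are integer combinations of precompositions with affine maps (\cite{ha02}, proof of Proposition 2.21). They therefore act on all four complexes. It suffices to show that each chain in the larger complex has an iterated subdivision in the smaller one, since the quotient complex is then acyclic.

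Let $\pi$ be a $k$-family for $J$ and $t_0 \in \triangle^k$. Choose $c \in (0,1)$ outside the finite spectrum of $\pi_{t_0}(z)$. For $t$ near $t_0$, the number $c$ stays outside the spectrum, so the spectral projection of $\pi_t(z)$ for $[0,c)$ is continuous in $t$. It commutes with $\pi_t(J)$. By the Lebesgue number lemma, on each simplex of a sufficiently fine subdivision $\pi$ is unitarily equivalent to a direct sum of a family with spectra in $U$ and a family with spectra in $V$. This handles the first inclusion.

Now let $\mu = [\pi] - [\pi']$ lie in $C_k^U \cap C_k^V$. Each $\mu(t)$ is a unique integer combination of traces of irreducible representations, and $z$ is scalar in each of these. Since $\mu$ lies in both $C_k^U$ and $C_k^V$ and $\triangle^k$ is compact, there is $\eta > 0$ such that all the scalars which occur with nonzero coefficient lie in $[\eta, 1-\eta]$. Near a given $t_0$, choose $c \in (0,\eta)$ and $c' \in (1-\eta, 1)$ outside the spectra of $\pi_t(z)$ and $\pi'_t(z)$. The parts of $\pi_t$ and $\pi'_t$ with spectrum outside $(c,c')$ have equal traces, so they may be discarded without changing $\mu(t)$. Hence a sufficiently fine subdivision of $\mu$ lies in $C_k^{U \cap V}$, and the claim holds.

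Combining (\ref{eq:small}) with the short exact sequence
\[
0 \to C_*^U \cap C_*^V \to C_*^U \oplus C_*^V \to C_*^U + C_*^V \to 0
\]
gives an exact triangle $C_*^{U \cap V} \to C_*^U \oplus C_*^V \to C_*(J)$. To identify its terms, let $J_I$ be the quotient of $J$ given by restriction to a compact interval $I$. A family whose spectra lie in the relative interior of $I$ factors through $J_I$. So $C_*^W$ is the increasing union of the complexes $C_*(J_I)$ for $I \subset W$. For $0 < a < 1/2 < b < 1$, the evaluations
\[
p_0: J_{[0,b]} \to H, \qquad p_1: J_{[a,1]} \to A, \qquad \mathrm{ev}_{1/2}: J_{[a,b]} \to A \otimes H
\]
are equivariant homotopy equivalences. They identify $C_*^U$, $C_*^V$, and $C_*^{U \cap V}$ in $D(R)$ with $C_*(H)$, $C_*(A)$, and $C_*(A \otimes H)$. Finally, $\mathrm{ev}_{1/2}$ is equivariantly homotopic to $j p_0$ on $J_{[0,b]}$ and to $\delta p_1$ on $J_{[a,1]}$, which identifies the maps.
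\end{proof}

\begin{prop}\label{prop:homology}
The group $\widetilde{h}_k(E_n)$ is zero for $k \neq n$ and is free abelian of finite rank for $k = n$. Moreover, $C_*(E_n)$ is isomorphic in $D(R)$ to a complex of finitely generated free $R$-modules in degrees $0, \ldots, n$.
\end{prop}
\begin{proof}
The case $n = 0$ is Lemma \ref{lem:induced}. Assume the result for $A = E_n$. By Lemma \ref{lem:induced}, the first map of Proposition \ref{prop:MV} acts on homology as follows, where $\mu(1)$ means $0$ in positive degrees.
\[
h_*(A) \otimes R \to R \oplus h_*(A), \qquad \mu \otimes x \mapsto (\mu(1)x, -\mu x)
\]
The algebra $A$ has a character, since it maps to $H$. So the first component is onto, with kernel $\widetilde{h}_*(A) \otimes R$. The kernel and cokernel of the displayed map are therefore those of the action map $\widetilde{h}_*(A) \otimes R \to h_*(A)$, whose image is $\widetilde{h}_*(A)$. The long exact sequence gives $h_0(E_{n+1}) = \Z$ and
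\[
h_{n+1}(E_{n+1}) \cong \ker\big(\widetilde{h}_n(E_n) \otimes R \to \widetilde{h}_n(E_n)\big),
\]
and all other homology vanishes.

Since $h_*(A)$ is free abelian, choosing representing cycles for a basis gives an $R$-linear quasi-isomorphism $h_*(A) \otimes R \to C_*(A) \otimes R$, where the source has zero differential. The first two terms of the triangle are thus isomorphic to finitely generated free complexes in degrees $0, \ldots, n$. A morphism between such complexes is represented by a chain map, and its mapping cone is the required complex for $E_{n+1}$.
\end{proof}

Every finitely generated right $R_\C$-module $M$ is a summand of some $R_\C^d$. Given an endomorphism $f$ of $M$, extend it by zero to a matrix $(f_{ij})$ over $R_\C$ and set $\Tr_\tau(f) = \sum_i \tau(f_{ii})$. This is the Hattori-Stallings trace followed by $\tau$. It does not depend on the choices, and it is additive over short exact sequences.

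\begin{defn}
Let $\phi$ be an endomorphism of $C_*(E_n)$ in $D(R)$ which preserves the augmentation. Its \textit{degree} is
\[
\deg \phi = N \cdot \Tr_\tau\big(\phi \,|\, \widetilde{h}_n(E_n) \otimes \C\big).
\]
The degree of an equivariant homomorphism $\Phi: E_n \to E_n$ is the degree of $\Phi^*$.
\end{defn}

When $H = C(G)$, the functional $N \cdot \Tr_\tau$ is the ordinary trace. Singular simplices of $E_nG$ are families of size one, and comparison of Mayer-Vietoris sequences shows that $h_*(E_n)$ is singular homology. So for $G = \Z_2$ we recover the usual degree of an odd self-map of $\S^n$.

\begin{thm}\label{thm:degree}
The degree of $\phi$ is an integer, and $\deg \phi \equiv (-1)^{n+1} \pmod N$.
\end{thm}
\begin{proof}
Represent $\phi$ by a chain map of the free complex $P_*$ from Proposition \ref{prop:homology}. Its matrices have entries in $R$, and $\tau(R) = \Z$, so
\[
L = \sum_k (-1)^k \, \Tr_\tau(\phi \,|\, P_k \otimes \C)
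\]
is an integer. By additivity, $L$ may also be computed on homology. The map $\phi$ is the identity on $h_0/\widetilde{h}_0 = \Z$. By (\ref{eq:haar}), the complexification of this module is $\omega R_\C$, so it contributes $\tau(\omega) = 1/N$. The only other contribution comes from $\widetilde{h}_n$. Therefore $NL = 1 + (-1)^n \deg \phi$.
\end{proof}

\begin{cor}\label{cor:finite}
Every nontrivial finite quantum group satisfies (BU).
\end{cor}
\begin{proof}
If $\Phi: E_n \to E_{n+1}$ is equivariant, then $p_1 \circ \Phi$ has degree zero, because $\widetilde{h}_n(E_{n+1}) = 0$. By Theorem \ref{thm:degree}, $N = 1$.
\end{proof}

The same congruence gives a version of Dold's theorem, in which the target need not be a join.

\begin{cor}
Suppose $N > 1$, and $B$ is an $H$-algebra which has a character and satisfies $\widetilde{h}_k(B) = 0$ for $k \leq n$. Then there is no equivariant homomorphism $\Phi: E_n \to B$.
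\end{cor}
\begin{proof}
The augmented complex $C_*(B) \to \Z \to 0$ is exact through degree $n$, and $P_*$ is free and lies in degrees $0, \ldots, n$. So there is an $R$-linear chain map $P_* \to C_*(B)$ preserving augmentations. Its composite with $\Phi^*$ has degree zero, contradicting Theorem \ref{thm:degree}.
\end{proof}

\begin{exam}
Let $H = C^*(A_5)$. The counit is the only character of $H$, so the characters of $E_n$ form a simplex, and they give no obstruction. On the other hand, $R$ is the representation ring of $A_5$, which has rank five. The group $\widetilde{h}_n(E_n)$ has rank $4^{n+1}$, and every equivariant endomorphism of $E_n$ has degree $(-1)^{n+1}$ modulo $60$.
\end{exam}

\section{Free Quantum Groups}\label{sec:Kamenable}

A reduced quantum group algebra may have no finite-dimensional representations, so we now turn to $K$-theory. In this section $H$ is separable and reduced, meaning that its Haar state is faithful. Let $H_u$ be the universal completion of $\mathcal{O}(H)$, with quotient map $q: H_u \to H$. We assume that the dual of $H$ is \textit{$K$-amenable} (\cite{ve04}): there is $\beta \in KK(H, \C)$ with $\beta \circ q = \varepsilon$.

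By Fell absorption, the coproduct of $\mathcal{O}(H)$ extends to $\Delta': H \to H \otimes H_u$. If $A$ is an $H$-algebra, then $\delta$ maps a dense $*$-subalgebra into the algebraic tensor product $A \otimes \mathcal{O}(H)$, and on that subalgebra $(\delta \otimes \id_{H_u})\delta = (\id \otimes \Delta')\delta$. Since $\delta \otimes \id_{H_u}$ is isometric, we obtain a homomorphism $\delta': A \to A \otimes H_u$ with the following properties.
\begin{equation}\label{eq:lift}
(\id \otimes q)\delta' = \delta, \qquad (\id \otimes \varepsilon)\delta' = \id
\end{equation}

\begin{lem}\label{lem:Ktrivial}
The class $[1] \in K_0(E_m)$ has infinite order, and $(p_1)_*: K_*(E_{m+1}) \to K_*(E_m)$ has range $\Z[1]$.
\end{lem}
\begin{proof}
The first claim holds because $E_m$ maps to $H$ and $\beta_*[1] = 1$. By (\ref{eq:lift}), $(\id \otimes \beta) \circ \delta = \id$ in $KK(E_m, E_m)$. So (\ref{eq:homotopy}) gives $p_1 = (\id \otimes \beta) \circ (1 \otimes p_0)$, which is $\beta \circ p_0$ followed by the unit map $\C \to E_m$.
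\end{proof}

Suppose $\chi$ is a character of $\mathcal{O}(H)$, or equivalently of $H_u$, with prime order $p$ under convolution. Then $(\id \otimes \chi)\delta'$ generates an action of $\Z_p = \Z/p\Z$ on every $H$-algebra, and equivariant homomorphisms respect these actions. The groups $K_*^{\Z_p}$ are modules over $R(\Z_p) = \Z[t]/(t^p - 1)$.

\begin{lem}\label{lem:annihilator}
If $r \in R(\Z_p)$ annihilates $[1] \in K_0^{\Z_p}(E_{2k})$, then $r$ is divisible by $(1-t)^k$.
\end{lem}
\begin{proof}
Let $\Z_p$ rotate $\S^1$. For a $\Z_p$-algebra $B$, the Gysin sequence and the decomposition of $\S^1$ into $p$ vertices and $p$ edges give natural exact sequences.
\[
K_*^{\Z_p}(B) \xrightarrow{1-t} K_*^{\Z_p}(B) \to K_*^{\Z_p}(C(\S^1) \otimes B)
\]
\[
K_{*+1}(B) \to K_*^{\Z_p}(C(\S^1) \otimes B) \to K_*(B)
\]
Suppose $B'' \to B' \to B$ are equivariant maps which are both zero on ordinary $K$-theory. By the second sequence, their composite is zero on $K_*^{\Z_p}(C(\S^1) \otimes \cdot\,)$. By the first, it sends $K_*^{\Z_p}(B'')$ into $(1-t)K_*^{\Z_p}(B)$.

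Let $Z_m$ be the mapping cone of $\C \to E_m$. By Lemma \ref{lem:Ktrivial}, $K_{*+1}(Z_m) \cong K_*(E_m)/\Z[1]$, and the maps $Z_{m+1} \to Z_m$ induced by $p_1$ are zero on $K$-theory. Hence the image of $K_0^{\Z_p}(Z_{2k})$ in $K_0^{\Z_p}(Z_0)$ consists of multiples of $(1-t)^k$. The sequence
\[
K_0^{\Z_p}(Z_{2k}) \to R(\Z_p) \to K_0^{\Z_p}(E_{2k})
\]
is exact, and its first map factors through $K_0^{\Z_p}(Z_0)$. The lemma follows.
\end{proof}

\begin{thm}\label{thm:Kamenable}
Let $H$ be separable and reduced, with $K$-amenable dual. If $\mathcal{O}(H)$ has a nontrivial character of finite order, then $H$ satisfies (BU).
\end{thm}
\begin{proof}
After taking a power, the character $\chi$ has prime order $p$. Choose a finite-dimensional unitary corepresentation $V$ of $H$ such that the unitary matrix $\chi(V)$ is not the identity, and let $r = \dim V - [V]$ in the representation ring of the quantum group.

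We use the standard properties of $H$-equivariant $K$-theory (\cite{nv10}). It takes values in modules over the representation ring, and it has six-term exact sequences. Restriction $K_0^H \to K_0^{\Z_p}$ respects module structures and the class $[1]$. By Frobenius reciprocity, $K_*^H(B \otimes H) \cong K_*(B)$, with $[V]$ acting as $\dim V$. Thus $r$ annihilates $K_*^H(B \otimes H)$, and induction using (\ref{eq:extension}) shows that $r^{n+1}$ annihilates $K_*^H(E_n)$. If $\bar{r} \in R(\Z_p)$ is the restriction of $r$, then $\bar{r}^{n+1}[1] = 0$ in $K_0^{\Z_p}(E_n)$.

Suppose $E_n$ maps equivariantly to every $E_m$. Then $\bar{r}^{n+1}[1] = 0$ in every $K_0^{\Z_p}(E_m)$. By Lemma \ref{lem:annihilator}, $\bar{r}^{n+1}$ is divisible by all powers of $1-t$. Evaluating at the generator of $\Z_p$, we find that the nonzero number $(\dim V - \Tr\,\chi(V))^{n+1}$ is divisible in $\Z[\zeta]$ by all powers of $1 - \zeta$, where $\zeta$ is a primitive $p$th root of unity. This is impossible, as $1 - \zeta$ has norm $p$. Proposition \ref{prop:forms} completes the proof.
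\end{proof}

\begin{cor}
For $d \geq 2$, the reduced $C^*$-algebras of $O_d^+$, $U_d^+$, and $S_d^+$ satisfy (BU).
\end{cor}
\begin{proof}
Their duals are $K$-amenable by \cite{vo11}, \cite{vv13}, and \cite{vo17}. A character of order two is obtained by sending the fundamental matrix to $-I$ in the first two cases, and to the matrix of a transposition in the third.
\end{proof}

\section{Group $C^*$-algebras}\label{sec:groups}

Let $\Gamma$ be a countable group, and let $H$ be $C^*_r(\Gamma)$ or $C^*(\Gamma)$, with $\Delta(g) = g \otimes g$. We will prove a second Lefschetz argument, this time in the category $KK^\Gamma$ of separable $\Gamma$-algebras. This is a tensor triangulated category with countable direct sums, in which equivariantly semisplit extensions give exact triangles (\cite{mn06}). It is the homotopy category of a stable symmetric monoidal $\infty$-category (\cite{bu21}). Objects built from $\C$ by finitely many triangles are therefore dualizable, and their endomorphisms have traces in $KK^\Gamma(\C,\C)$.

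Throughout this section we make two assumptions. The first is that the classifying space for proper actions of $\Gamma$ has a \textit{finite model}, that is, a simplicial model with finitely many orbits of simplices. The construction of Kasparov and Skandalis (\cite{ks91}; see also \cite{em06} and \cite{mn06}) then provides a proper $\Gamma$-algebra $\mathsf{P}$ and a Dirac morphism $\mathsf{D} \in KK^\Gamma(\mathsf{P}, \C)$ with these properties.
\begin{enumerate}
\item $\mathsf{D}$ is invertible in $KK^G$ for every finite subgroup $G$ of $\Gamma$, and $K_*^{\mathrm{top}}(\Gamma) \cong K_*(\mathsf{P} \rtimes \Gamma)$.
\item In $KK^\Gamma$, $\mathsf{P}$ is an iterated extension of finitely many objects $C_0(\mathbb{R}^{n_i} \times \Gamma/G_i)$, where the subgroups $G_i$ are finite.
\end{enumerate}
The second assumption is that $\Gamma$ has a \textit{$\gamma$-element}: there is $\eta \in KK^\Gamma(\C, \mathsf{P})$ with $\eta \circ \mathsf{D} = \id$. This holds for every group which embeds coarsely in Hilbert space (\cite{tu04}). The element $\gamma = \mathsf{D} \circ \eta$ is an idempotent which restricts to $1$ on finite subgroups.

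We work in the category $\T$ with the same objects as $KK^\Gamma$ and with morphisms
\[
\T_*(A,B) = \gamma \cdot KK^\Gamma_*(A,B) \cong KK_*^\Gamma(\mathsf{P} \otimes A, B).
\]
Morphisms of $KK^\Gamma$ are regarded in $\T$ after multiplication by $\gamma$. Since $\T_*$ is a natural summand of $KK^\Gamma_*$, triangles in $KK^\Gamma$ give long exact sequences in either variable. Frobenius reciprocity and property 2 have the following consequence.
\begin{equation}\label{eq:cells}
\begin{array}{c}
\T_*(A,B) \textrm{ is obtained from the groups } KK^{G_i}_{*+n_i}(A,B) \\
\textrm{by finitely many long exact sequences, natural in } A \textrm{ and } B.
\end{array}
\end{equation}

Write $\F(A) = \T_*(A, \C)$, and let $\Lambda = \F(\C)$, a graded ring with unit $\gamma$. Forgetting the action gives a ring homomorphism $d: \Lambda \to \Z$, whose kernel we call $I$. Frobenius reciprocity also gives $\T_*(C_0(\Gamma), B) \cong K_*(B)$, on which $\Lambda$ acts through $d$.

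Next we pass from coactions to actions, by the usual crossed product. Let $\K$ be the compact operators on $\ell^2(\Gamma)$, with matrix units $e_{g,h}$. For a separable $H$-algebra $A$, the subspaces $A_g = \{a: \delta(a) = a \otimes g\}$ have dense span. Put
\[
\widehat{A} = \overline{\mathrm{span}}\{a \otimes e_{g,h}: a \in A_{g^{-1}h}\} \subset A \otimes \K,
\]
and let $\Gamma$ act by conjugation with $1 \otimes \lambda$, where $\lambda$ is the left regular representation. This construction is functorial, and the diagonal matrices give a natural map $u_A: C_0(\Gamma) \to \widehat{A}$. When $A$ itself appears as an object of $KK^\Gamma$, it has the trivial action. It is equivariantly Morita equivalent to $A \otimes \K$, so the inclusion defines $\iota_A \in KK^\Gamma(\widehat{A}, A)$.

Conjugation by $\sum_g 1 \otimes g \otimes e_{g,g}$ gives an equivariant isomorphism $\widehat{A \otimes H} \cong A \otimes \K$, sending $a \otimes g^{-1}h \otimes e_{g,h}$ to $a \otimes e_{g,h}$. In particular $\widehat{H} \cong \K$, which we identify with $\C$ in $KK^\Gamma$, and $u_H$ generates $\F(C_0(\Gamma)) = \Z$. Applying the isomorphism pointwise to the join gives
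\begin{equation}\label{eq:hatjoin}
\widehat{A \join H} \cong \{f \in C([0,1], A \otimes \K): f(0) \in 1 \otimes \K, \ f(1) \in \widehat{A}\}.
\end{equation}
If $\nu_A: \C \to A$ denotes the unit map, we obtain two identities in $KK^\Gamma$.
\begin{equation}\label{eq:identities}
\iota_A \circ \widehat{p}_1 = \nu_A \circ \widehat{p}_0, \qquad \iota_A \circ u_A = \nu_A \circ u_H
\end{equation}

\begin{lem}\label{lem:factor}
Every $\xi \in \F(\widehat{A})$ equals $\zeta \circ \iota_A$ for some $\zeta \in KK_*(A, \C)$.
\end{lem}
\begin{proof}
For a $\Gamma$-algebra $B$, the canonical covariant representation defines $i_B \in KK^\Gamma(B, B \rtimes_r \Gamma)$, where the target has the trivial action. This class is natural for equivariant $*$-homomorphisms. Every morphism in $KK^\Gamma$ is a composite of such homomorphisms and their inverses, so $i_B$ is natural for all morphisms. If $B$ is proper, then its full and reduced crossed products agree, and the dual Green-Julg theorem says that every morphism $B \to \C$ is $i_B$ followed by a nonequivariant class.

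Now $\xi = \gamma\xi$ factors through the proper algebra $\mathsf{P} \otimes \widehat{A}$. By naturality, $\xi = \zeta' \circ i_{\widehat{A}}$ for some $\zeta' \in KK_*(\widehat{A} \rtimes_r \Gamma, \C)$. It remains to factor $i_{\widehat{A}}$ through $\iota_A$.

The action on $A \otimes \K$ is inner, so $\widehat{A} \rtimes_r \Gamma$ embeds in $A \otimes \K \otimes C^*_r(\Gamma)$ by $bs \mapsto b(1 \otimes \lambda_s) \otimes s$. Define $\kappa$ on $A \otimes \K$ by
\[
\kappa(a \otimes e_{g,h}) = a \otimes e_{g,h} \otimes gxh^{-1}, \qquad a \in A_x.
\]
This is a $*$-homomorphism, since it is obtained from $A \to A \otimes H \to A \otimes C^*_r(\Gamma)$ by tensoring with $\K$ and conjugating by $\sum_g 1 \otimes e_{g,g} \otimes g$. It satisfies $\kappa(b(1 \otimes \lambda_s)) = bs$ for $b \in \widehat{A}$ and $s \in \Gamma$. The elements $b(1 \otimes \lambda_s)$ have dense span in $A \otimes \K$. So $\kappa$ maps onto $\widehat{A} \rtimes_r \Gamma$, and it carries the covariant representation defining $\iota_A$ to the one defining $i_{\widehat{A}}$. That is, $i_{\widehat{A}} = [\kappa] \circ \iota_A$ with $[\kappa] \in KK(A, \widehat{A} \rtimes_r \Gamma)$.
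\end{proof}

Call a morphism $f$ a \textit{ghost} if $\F(f) = 0$. Let $Z_m$ now denote the mapping cone of $u_{E_m}$, so there are triangles $Z_m \to C_0(\Gamma) \to \widehat{E}_m$, and $p_1$ induces maps $Z_{m+1} \to Z_m$ over $C_0(\Gamma)$.

\begin{lem}\label{lem:ghost}
The maps $Z_{m+1} \to Z_m$ are ghosts.
\end{lem}
\begin{proof}
Let $A = E_m$. Since $A$ maps equivariantly to $H$, the map $u_A^*: \F(\widehat{A}) \to \Z$ is onto. So $\F(Z_m)$ is naturally isomorphic, up to a shift, to $\ker u_A^*$. Write an element of this kernel as $\xi = \zeta \circ \iota_A$. The second identity in (\ref{eq:identities}) shows that $\zeta \circ \nu_A = 0$ in $KK_*(\C,\C)$, and the first then gives $\xi \circ \widehat{p}_1 = 0$.
\end{proof}

Call an object \textit{free} if it is a finite direct sum of copies of $\C$ and $C_0(\mathbb{R})$. Call it \textit{finite} if it lies in the triangulated subcategory of $KK^\Gamma$ generated by $\C$ and $C_0(\Gamma)$. We say that a morphism \textit{kills} $M$ if it induces zero on $\T_*(\,\cdot\,, M)$.

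\begin{lem}\label{lem:kill}
\begin{enumerate}
\item[(a)] If $M$ is an iterated extension of $k$ free objects, then every composite of $k$ ghosts kills $M$.
\item[(b)] If $Y$ is finite, then $\F(Y)$ is a finitely generated abelian group.
\item[(c)] Every composite of $2n+2$ ghosts between finite objects kills $\widehat{E}_n$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $M' \to M \to M''$ is a triangle, $f$ kills $M''$, and $g$ kills $M'$. For any $\psi$ with target $M$, the morphism $\psi f$ lifts to $M'$, so $\psi f g = 0$. Thus $fg$ kills $M$. Ghosts kill free objects, which proves (a).

For finite $Y$, we claim that $\F(Y)$ is finitely generated, and that on algebras $B$ with trivial action, the functor $\T_*(Y, B)$ commutes with countable direct sums and vanishes when $K_*(B) = 0$. For $Y = C_0(\Gamma)$ the functor is $K_*(B)$. For $Y = \C$ the claim follows from (\ref{eq:cells}), since $K_*^G(B) = R(G) \otimes K_*(B)$ for finite $G$. It passes to all finite $Y$ by exactness. This includes (b).

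Given $B$, a free resolution of $K_*(B)$ produces a triangle $B_1 \to B_0 \to B'$ in $KK$ and a morphism $B' \to B$ which is an isomorphism on $K$-theory, where $B_0$ and $B_1$ are countable direct sums of free objects. By the claim, $\T_*(Y,B') \cong \T_*(Y,B)$ for finite $Y$, and ghosts between finite objects kill $B_0$ and $B_1$. So a composite of two such ghosts kills $B$.

By (\ref{eq:hatjoin}), $\widehat{E}_{n+1}$ is an equivariantly semisplit extension of $\K \oplus \widehat{E}_n$ by $C_0((0,1), E_n) \otimes \K$. This ideal is Morita equivalent to an algebra with trivial action. Statement (c) follows by induction from $\widehat{E}_0 \cong \C$.
\end{proof}

If (BU) fails, these lemmas produce an endomorphism of a dualizable object which behaves like a null-homotopic self-map.

\begin{prop}\label{prop:endo}
Suppose $H$ does not satisfy (BU). Then there is a finite iterated extension $Q$ of free objects, and a morphism $\phi \in \T_0(Q,Q)$, such that
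\begin{enumerate}
\item the graded trace of $\phi$ on $\F(Q) \otimes \C$ is $1$, and
\item $x \cdot \phi = 0$ for all $x \in I$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $Y_0 = C_0(\Gamma)$. Given a finite object $Y_j$, a finite set of homogeneous generators of $\F(Y_j)$ defines a morphism to a free object $L_j$ which is onto under $\F$. Complete it to a triangle $Y_{j+1} \to Y_j \to L_j$ in $KK^\Gamma$. Then $Y_{j+1}$ is finite and $Y_{j+1} \to Y_j$ is a ghost. Complete the composites to triangles
\[
Y_j \to C_0(\Gamma) \xrightarrow{v_j} Q_j \xrightarrow{w_j} Y_j[1].
\]
By the octahedral axiom, $Q_j$ is an iterated extension of $L_0, \ldots, L_{j-1}$.

By Proposition \ref{prop:forms}, some $E_n$ maps equivariantly to every $E_m$. Put $k = 2n+2$ and $Q = Q_k$, and choose an equivariant $\Phi: E_n \to E_{2k}$. We construct morphisms in $\T$ as follows.
\[
Q_k \xrightarrow{a} \widehat{E}_n \xrightarrow{\widehat{\Phi}} \widehat{E}_{2k} \xrightarrow{b} Q_{2k} \xrightarrow{c} Q_k
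\]
By Lemma \ref{lem:kill}(c), the map $Y_k \to C_0(\Gamma)$ kills $\widehat{E}_n$, so $u_{E_n} = a v_k$ for some $a$. By Lemmas \ref{lem:ghost} and \ref{lem:kill}(a), the map $Z_{2k} \to Z_0 \to C_0(\Gamma)$ kills $Q_{2k}$, so $v_{2k} = b u_{E_{2k}}$ for some $b$. Finally, let $y: Y_{2k} \to Y_k$ be the composite of $k$ ghosts in the tower, and extend $(y, \id)$ to a morphism of triangles. This gives $c$ with $c v_{2k} = v_k$ and $w_k c = y[1] w_{2k}$.

Let $\phi = c b \widehat{\Phi} a$. Since $\widehat{\Phi} u_{E_n} = u_{E_{2k}}$, we have $\phi v_k = v_k$. We also have the following implication, for $M = \C$ or $M = Q$.
\begin{equation}\label{eq:vanish}
\psi \in \T_*(Q, M), \ \psi v_k = 0 \implies \psi \phi = 0
\end{equation}
Indeed, such a $\psi$ has the form $\psi' w_k$, and $\psi c = \psi' y[1] w_{2k} = 0$ by Lemma \ref{lem:kill}(a).

The map $v_k^*: \F(Q) \to \Z$ is onto, because $Y_k \to C_0(\Gamma)$ is a ghost. The morphism $\phi$ acts as the identity on this quotient of $\F(Q)$, and as zero on the kernel by (\ref{eq:vanish}). This proves 1. If $x \in I$, then $x \cdot v_k = d(x) v_k = 0$. So (\ref{eq:vanish}) applies to $\psi = x \cdot \id_Q$ and proves 2.
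\end{proof}

\begin{thm}\label{thm:groups}
Let $\Gamma$ be a countable group with a $\gamma$-element and a finite model for its classifying space for proper actions. If $K_*^{\mathrm{top}}(\Gamma) \not\cong K_*(\C)$, then $C^*_r(\Gamma)$ and $C^*(\Gamma)$ satisfy (BU).
\end{thm}
\begin{proof}
Suppose not, and take $Q$ and $\phi$ from Proposition \ref{prop:endo}. Since $Q$ is dualizable, $\phi$ has a categorical trace $t \in \Lambda$, of degree zero. The trace is $\Lambda$-linear, so $It = 0$. As $t - d(t)\gamma \in I$, this gives
\begin{equation}\label{eq:tsquare}
t^2 = d(t)\, t.
\end{equation}

Let $G \subset \Gamma$ be a finite subgroup. The restriction of $t$ is a virtual character $t_G \in R(G)$, and it is the categorical trace of $\phi$ in $KK^G$. For $g \in G$, let $\C_g$ be the $R(G)$-module defined by evaluation at $g$. Then $R(G) \otimes \C$ is the product of the $\C_g$ over conjugacy classes, so each $\C_g$ is flat. The functor
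\[
V_g(Y) = KK_*^G(Y, \C) \otimes_{R(G)} \C_g
\]
therefore sends triangles to long exact sequences. The exterior product $V_g(Y) \otimes V_g(Y') \to V_g(Y \otimes Y')$ is an isomorphism for $Y = \C$, and hence on the thick subcategory generated by $\C$. On that subcategory, $V_g$ is a contravariant symmetric monoidal functor to graded vector spaces, so it preserves traces (compare \cite{de14}). Consequently, the graded trace of $\phi$ on $KK_*^G(Q, \C) \otimes \C$ is $\sum_{[g]} t_G(g)$, summed over the conjugacy classes of $G$.

Graded traces are additive along long exact sequences. So (\ref{eq:cells}) and Proposition \ref{prop:endo} give a Lefschetz formula.
\[
1 = \sum_i (-1)^{n_i} \sum_{[g] \subset G_i} t_{G_i}(g)
\]
By (\ref{eq:tsquare}), each $t_{G_i}(g)$ is either $0$ or the integer $d(t)$. Hence $d(t) = \pm 1$, and $e = d(t)t$ is an idempotent with $d(e) = 1$ and $Ie = 0$.

The virtual character $e_{G_i}$ takes only the values $0$ and $1$, and it is $1$ at the identity. Its average over $G_i$ is an integer, so $e_{G_i} = 1$. By (\ref{eq:cells}) and the five lemma, multiplication by $e$ is bijective on $\Lambda$. It follows that $I = 0$, so $\Lambda = \Z$, concentrated in degree zero.

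Finally, $\Lambda \cong KK_*^\Gamma(\mathsf{P}, \C) \cong KK_*(\mathsf{P} \rtimes \Gamma, \C)$. By property 2 of $\mathsf{P}$, the crossed product lies in the bootstrap class and has finitely generated $K$-theory. The universal coefficient theorem now gives $K_*^{\mathrm{top}}(\Gamma) \cong K_*(\C)$, contrary to hypothesis.
\end{proof}

The Chern character of \cite{bc88} identifies $K_*^{\mathrm{top}}(\Gamma) \otimes \C$ with the direct sum of the complex homology of the centralizers of finite order elements, one from each conjugacy class. So the $K$-theoretic hypothesis holds as soon as $\Gamma$ has torsion, or $H_k(\Gamma; \Q) \neq 0$ for some $k > 0$. The two standing assumptions hold for hyperbolic groups, for cocompact lattices in connected Lie groups, and for $SL_d(\Z)$; see \cite{lu05} and \cite{tu04}.

\begin{exam}
For $d \geq 3$, the group $SL_d(\Z)$ is perfect and has property (T), so it meets neither hypothesis of Theorem \ref{thm:Kamenable}. It does have torsion, so its full and reduced $C^*$-algebras satisfy (BU).
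\end{exam}

Hyperbolic groups satisfy the Baum-Connes conjecture (\cite{my02}), so for them the hypothesis can be read directly from the $C^*$-algebra.

\begin{cor}
Let $\Gamma$ be a hyperbolic group and $H = C^*_r(\Gamma)$, and suppose $K_*(H) \not\cong K_*(\C)$. Then there is no equivariant homomorphism $E_n \to E_m$ with $n < m$, and no strongly locally trivial $H$-algebra $A$ admits an equivariant homomorphism $A \to A \join H$.
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:groups} with Proposition \ref{prop:forms}.
\end{proof}

\end{document}
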